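\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\JJ}{\mathcal{J}}

\begin{document}

\title{Exact Nonequilibrium Phase Diagram of the Harmonically Driven Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quasienergy gap closings of the Ising chain in a sinusoidally modulated transverse field, for arbitrary coupling, static field, amplitude and frequency. The Bessel functions of the rotating wave approximation are replaced by boundary values of a radial wave equation on the unit disk. Its Dirichlet eigenvalues locate every anisotropic transition, and counting them gives the winding numbers $(\nu_0,\nu_\pi)$ of every gapped phase. We derive the critical behavior, bound the error of the rotating wave phase boundaries uniformly, and prove that a single harmonic realizes every pair $(\nu_0,\nu_\pi)\in\mathbb{Z}^2$.
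\end{abstract}

\maketitle

A periodic field can create phases of a many-body system that have no static counterpart. The transverse Ising chain is the standard setting for this question. It shows dynamical freezing \cite{Das} and synchronization with the drive \cite{Russomanno}. In its fermionic form it carries Majorana end modes at quasienergies $0$ and $\Omega/2$ \cite{Jiang}, which are counted by two integers $\nu_0$ and $\nu_\pi$ \cite{Asboth}.

Bastidas, Emary, Schaller and Brandes \cite{Bastidas} treated a sinusoidal field in the rotating wave approximation (RWA), for a coupling $J\ll\Omega$ and close to one multiphoton resonance. They found Ising-like transitions, and anisotropic transitions at the zeros of a Bessel function. Benito \emph{et al.} \cite{Benito} reached lower frequencies by combining truncated Magnus expansions in two rotating frames. Exact phase diagrams, with arbitrarily many end modes, are known for kicked and piecewise constant drives \cite{Thakurathi,Tong,Bomantara}, whose Floquet operators are elementary. To our knowledge, the phase diagram for the sinusoidal drive has so far been obtained only approximately or numerically.

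Each quasimomentum of the chain is a driven two-level system, and a gap closing is an instance of coherent destruction of tunneling \cite{Grossmann}. This system can be solved with Heun functions \cite{Xie,Schmidt}. The drift of its crossings away from the Bessel zeros was described empirically by Creffield \cite{Creffield}. Kohler and Casado-Pascual \cite{Kohler} recently found a hidden symmetry that allows exact crossings at integer detuning, and the topological charges of the crossings are studied in Ref.~\cite{KohlerGO}. With imaginary tunneling, the same equation describes an overdamped Josephson junction. There, Stokes matrices were used to prove that trivial monodromy requires integer detuning \cite{Glutsyuk}, and such points were identified with the zeros of an infinite matrix product \cite{BT,BG}. We borrow the use of Stokes data from that work.

The purpose of this paper is to obtain the whole phase diagram of the chain without a small parameter. Two ingredients make this possible. One is a normal form of the half-period propagator that holds globally in parameter space. The other is a self-adjoint eigenvalue problem whose spectrum is exactly the set of crossings. Together they tell how many transitions there are, where they lie, and which phases they separate. All results are analytical.

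Section~\ref{S1} sets up the model and introduces the functions that replace the Bessel functions. Section~\ref{S2} gives the normal form, the quasienergies and the critical surfaces. Section~\ref{S3} treats the winding numbers and the singularities of observables, and Sec.~\ref{S4} concludes. The longer proofs are in the appendices.

\section{Quantum resonances at arbitrary coupling}\label{S1}

We study the Hamiltonian
\begin{equation}
\hat H(t)=-(g_0+g_1\cos\Omega t)\sum_i\sigma^x_i-J\sum_i\sigma^z_i\sigma^z_{i+1}
\end{equation}
in the thermodynamic limit, with $J,g_1,\Omega>0$, real $g_0$, and period $T=2\pi/\Omega$. The phase diagram depends on
\begin{equation}
\mu=\frac{4g_0}{\Omega},\qquad a=\frac{4g_1}{\Omega},\qquad r=\frac{4J}{\Omega}.
\end{equation}

\subsection{The Bogoliubov-de Gennes equations over half a period}

The Jordan-Wigner and Fourier transformations decouple the quasimomenta \cite{Bastidas}. Dropping a multiple of the identity and setting $\theta=\Omega t$, one has
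\begin{equation}\label{BdG}
i\partial_\theta\psi=h\psi,\qquad h=\tfrac12\left[(\epsilon+a\cos\theta)\tau_z+d\,\tau_x\right].
\end{equation}
Here $\tau_{x,y,z}$ are Pauli matrices in Nambu space, and $(\epsilon,d)$ runs over the circle
\begin{equation}\label{circle}
\epsilon_k=\mu-r\cos k,\qquad d_k=r\sin k .
\end{equation}
We write the propagator from $\theta=0$ to $\theta=\pi$ as
\begin{equation}
V=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix},\qquad|\alpha|^2+|\beta|^2=1 .
\end{equation}
Since $h$ is real and even in $\theta$, the propagator from $0$ to $-\pi$ is the complex conjugate $V^*$. The Floquet operator is therefore $U=V^{\mathsf T}V$. Its eigenvalues are $e^{\mp iET}$ with $0\le E\le\Omega/2$, and $\cos ET=\re(\alpha^2+\beta^2)$. The complex numbers
\begin{equation}
A=\re\alpha+i\re\beta,\qquad B=\im\alpha+i\im\beta
\end{equation}
thus satisfy
\begin{equation}\label{AB}
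|A|=\cos(ET/2),\qquad|B|=\sin(ET/2).
\end{equation}
We call the chain \emph{critical} if $E_k=0$ or $E_k=\Omega/2$ for some $k$, that is, if $B_k$ or $A_k$ vanishes. Otherwise we define
\begin{equation}\label{nudef}
\nu_0=-\oint\frac{d\arg B_k}{2\pi},\qquad\nu_\pi=-\oint\frac{d\arg A_k}{2\pi}.
\end{equation}
In the eigenbasis of the chiral operator $\tau_y$, the diagonal and off-diagonal entries of $V$ are $A$ and $B$, up to conjugation and constant phases. Hence Eq.~\eqref{nudef} gives the invariants of Ref.~\cite{Asboth}, up to conventional overall signs. By the bulk-boundary correspondence of that reference, they count with their chirality the modes at quasienergy $0$ and $\Omega/2$ at an end of an open chain.

\subsection{Resonances and dressed Bessel functions}

We call an integer $m$ \emph{resonant} if $|\mu-m|<r$. The circle \eqref{circle} then meets the line $\epsilon=m$ at $d=\pm D_m$, where
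\begin{equation}
D_m=\sqrt{r^2-(\mu-m)^2}.
\end{equation}
The RWA keeps one resonance and multiplies $d$ by the Bessel function $\JJ_m(a)$, up to a sign. The exact counterpart of this factor comes from the radial equation
\begin{equation}\label{radial}
f''+\frac{f'}{\rho}+\left[a^2+\frac{d^2}{1-\rho^2}-\frac{\epsilon^2}{\rho^2}\right]f=0
\end{equation}
on $0<\rho<1$. Its Frobenius solution is $f_\epsilon=(a\rho/2)^\epsilon\sum_{n\ge0}c_n\rho^{2n}$, with $c_0=1/\Gamma(1+\epsilon)$ and
\begin{equation}\label{rec}
4(n+1)(n+1+\epsilon)\,c_{n+1}=-a^2c_n-d^2\sum_{l=0}^nc_l .
\end{equation}
We define the \emph{dressed Bessel function} as its boundary value,
\begin{equation}\label{Fdef}
F_\epsilon(a,d)=f_\epsilon(1)=(a/2)^\epsilon\sum_{n\ge0}c_n .
\end{equation}
By induction, $\Gamma(n+1+\epsilon)c_n$ is a polynomial in $\epsilon$, $a^2$ and $d^2$. For large $n$, the partial sums of $|c_n|$ grow at each step by a factor $1+O(n^{-2})$. They are therefore bounded, and $c_n=O(n^{-2})$ locally uniformly in the parameters. It follows that $F_\epsilon$ is entire in $\epsilon$ and $d^2$. Clearly $F_\epsilon(a,0)=\JJ_\epsilon(a)$.

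\section{Physics in an adapted frame}\label{S2}

\subsection{The normal form and the exact quasienergies}

In place of a rotating frame, we use two real rotations $R(\chi)=e^{-i\chi\tau_y}$, one at each end of the half period. Let $\tilde\alpha$ and $\tilde\beta$ be the entries of
\begin{equation}
\tilde V=R(-\chi_\pi)\,V\,R(\chi_0).
\end{equation}
The rotations only change the phases of $A$ and $B$:
\begin{equation}\label{phases}
\tilde A=e^{i(\chi_0-\chi_\pi)}A,\qquad\tilde B=e^{-i(\chi_0+\chi_\pi)}B .
\end{equation}
In Appendix~\ref{AppA} we prove the following statement.

\emph{There are real-analytic functions $\chi_0$, $\chi_\pi$, $p>0$ and $\kappa>0$ of $(\epsilon,d,a)\in\mathbb R^2\times(0,\infty)$ such that}
\begin{align}
\tilde\alpha&=p\,e^{-i\pi\epsilon/2},\label{NF1}\\
\im\big(e^{\pm i\pi\epsilon/2}\tilde\beta\big)&=-\frac{\pi d}{2}\,\kappa^{\pm1}F_{\pm\epsilon}(a,d).\label{NF2}
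\end{align}
\emph{At $d=0$ one has $p=\kappa=1$ and $\tilde\beta=0$.}

Any complex number $\tilde\beta$ obeys
\[
\re\tilde\beta^2=|\tilde\beta|^2\cos\pi\epsilon-2\im(e^{i\pi\epsilon/2}\tilde\beta)\im(e^{-i\pi\epsilon/2}\tilde\beta).
\]
By Eqs.~\eqref{AB} and \eqref{phases}, $\cos ET=\re(\tilde\alpha^2+\tilde\beta^2)$. This gives the exact dispersion relation
\begin{equation}\label{disp}
\cos ET=\cos\pi\epsilon-\frac{\pi^2d^2}{2}F_\epsilon(a,d)F_{-\epsilon}(a,d).
\end{equation}

As a check, let $a\to0$. The series becomes hypergeometric, and Gauss's summation formula gives
\begin{equation}\label{Gauss}
\left(\frac a2\right)^{-\epsilon}F_\epsilon\to\frac{1}{\Gamma\!\left(1+\frac{\epsilon+\Lambda}{2}\right)\Gamma\!\left(1+\frac{\epsilon-\Lambda}{2}\right)},
\end{equation}
with $\Lambda=\sqrt{\epsilon^2+d^2}$. The reflection formula then turns Eq.~\eqref{disp} into the static result $\cos ET=\cos\pi\Lambda$.

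For an integer $m$ it is convenient to introduce
\begin{equation}\label{Cm}
C_m=-p\sin\frac{\pi(\epsilon-m)}{2}+i\im(i^m\tilde\beta).
\end{equation}
By Eq.~\eqref{NF1}, $C_m=\pm\tilde B$ for even $m$ and $C_m=\pm\tilde A$ for odd $m$, with a constant sign. Thus $\re\tilde B$ vanishes exactly when $\epsilon$ is an even integer, and $\re\tilde A$ exactly when it is an odd integer. On these lines Eq.~\eqref{NF2} gives
\begin{equation}\label{Cres}
C_m\big|_{\epsilon=m}=-\frac{i\pi d}{2}\,\kappa\,F_m(a,d).
\end{equation}
Consequently, \emph{the quasienergies are degenerate if and only if $\epsilon$ is an integer $m$ and $d\,F_m(a,d)=0$.} Comparing the two signs in Eq.~\eqref{NF2} also shows that
\begin{equation}\label{neg}
F_{-m}=(-1)^m\kappa^2F_m ,
\end{equation}
with $\kappa$ taken at $\epsilon=m$. It therefore suffices to find the zeros for $m\ge0$.

\subsection{The critical surfaces}

For $m\ge0$, the condition $F_m=0$ says that $\lambda=d^2$ is an eigenvalue of the Dirichlet problem
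\begin{equation}\label{disk}
-\nabla^2f-a^2f=\frac{\lambda}{1-\rho^2}\,f,\qquad f\big|_{\rho=1}=0,
\end{equation}
on the unit disk, at angular momentum $m$. This problem is self-adjoint. Let $z_{m,j}$ be the $j$th positive zero of $\JJ_m$. Appendix~\ref{AppB} establishes the following properties.

(a) The eigenvalues $\lambda_{m,1}(a)<\lambda_{m,2}(a)<\dots$ tend to infinity and are simple zeros of $F_m$ as a function of $d^2$. Between them,
\begin{equation}\label{sign}
\sgn F_m(a,d)=(-1)^{\#\{j\,:\,\lambda_{m,j}(a)<d^2\}} .
\end{equation}

(b) Each $\lambda_{m,j}(a)$ is analytic and strictly decreasing. It equals $4j(j+m)$ at $a=0$ and vanishes at $a=z_{m,j}$. Hence $\lambda_{m,j}(a)=d^2$ has one positive solution $a_{m,j}(d)$ if $d^2<4j(j+m)$, and none otherwise.

Combining (a) and (b) with Eq.~\eqref{Cres}, we obtain the complete critical set. \emph{The chain is critical if and only if, for some integer $m$, either}
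\begin{equation}\label{typeI}
|\mu-m|=r,
\end{equation}
\emph{or $m$ is resonant and, for some $j\ge1$,}
\begin{equation}\label{typeII}
D_m^2<4j(j+|m|)\quad\text{and}\quad a=a_{|m|,j}(D_m).
\end{equation}
\emph{The gap closes at $E=0$ for even $m$ and at $E=\Omega/2$ for odd $m$.}

The planes \eqref{typeI} are the Ising-like transitions $|g_0-m\Omega/4|=J$ of Ref.~\cite{Bastidas}. They involve only $k=0$ or $\pi$, where Eq.~\eqref{BdG} is diagonal. The surfaces \eqref{typeII} are the anisotropic transitions, which the RWA places at $a=z_{|m|,j}$. Their true position obeys (Appendix~\ref{AppB})
\begin{equation}\label{bound1}
\frac{d^2}{2z_{m,j}}\le z_{m,j}-a_{m,j}(d)\le d^2 .
\end{equation}
The RWA therefore always overestimates the critical amplitude $g_1$, by at most $4J^2/\Omega$, uniformly in $m$ and $j$. At strong coupling it fails qualitatively. The $j$th transition moves down to zero amplitude and disappears when $D_m^2$ reaches $4j(j+|m|)$.

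The first transition of each resonance is confined between two ellipses over its entire range:
\begin{equation}\label{bound2}
z_{m,1}^2\le\frac{a_{m,1}(d)^2}{1-d^2/[4(m+1)]}\le2(m+1)(m+3).
\end{equation}
For $m=0$ this accounts for the nearly elliptical first crossing curve found in Ref.~\cite{Creffield}. For example, at $g_0=0$ and any $J<\Omega/2$, the gap at $E=0$ first closes at an amplitude with
\begin{equation}
2.404<\frac{4g_1}{\sqrt{\Omega^2-4J^2}}<2.450 .
\end{equation}

\section{Phases and observables in the laboratory frame}\label{S3}

\subsection{The winding numbers of the gapped phases}

Suppose that the chain is not critical. For each resonant $m$, let $s_m=\sgn F_m(a,D_m)$. This sign is given by the eigenvalue count \eqref{sign}, together with Eq.~\eqref{neg} if $m<0$. \emph{The invariants are}
\begin{equation}\label{main}
\nu_0=\sum_{\substack{m\ \mathrm{even}\\|m-\mu|<r}}s_m,\qquad
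\nu_\pi=\sum_{\substack{m\ \mathrm{odd}\\|m-\mu|<r}}s_m .
\end{equation}

To prove this, note that $\chi_0$ and $\chi_\pi$ are single-valued on the whole $(\epsilon,d)$ plane. By Eq.~\eqref{phases}, $\tilde A$ and $\tilde B$ have the same winding numbers as $A$ and $B$. If a closed curve $C_k$ avoids the origin and meets the imaginary axis transversally, its winding number is
\[
-\frac12\sum_{k:\ \re C_k=0}\sgn\left(\im C_k\;\partial_k\re C_k\right).
\]
Each term is unchanged under $C\to-C$. The curve $\tilde B_k$ meets the imaginary axis at the two momenta of each even resonance, and $\tilde A_k$ at those of each odd resonance. There $\partial_k\epsilon_k=d_k=\pm D_m$, so Eqs.~\eqref{Cm} and \eqref{Cres} give
\begin{equation}
\im C_m\;\partial_k\re C_m=\frac{\pi^2D_m^2}{4}\,p\,\kappa\,F_m(a,D_m).
\end{equation}
Both momenta contribute the sign $s_m$, and Eq.~\eqref{main} follows.

Signed counts over resonant momenta are known for kicked chains \cite{Thakurathi} and from the theory of band inversion surfaces \cite{Zhang}. Equation~\eqref{main} shows that such a count is exact for the sinusoidal drive at any coupling, and it supplies the signs. For $r\ll1$ at most one term is present, and its two values are the two ferromagnetic phases of Ref.~\cite{Bastidas}.

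In general, $s_m$ differs from $\sgn\JJ_m(a)$. For instance, take $\mu=0$, $2<r<3$ and small $a$. Then $s_0=-1$ and $s_{\pm2}=1$, so $\nu_0=1$, whereas the Bessel signs would give $3$.

\subsection{Realization of all pairs of invariants}

Equation~\eqref{main} implies
\begin{equation}
|\nu_0|+|\nu_\pi|\le\lceil8J/\Omega\rceil .
\end{equation}
This bound is attained for every $J/\Omega$. To see this, choose $\mu$ so that $\lceil2r\rceil$ integers are resonant, and so large that all of them satisfy $4(m+1)>r^2$. For small $a$, property (b) then gives $s_m=1$ throughout.

If $J/\Omega$ may vary, no restriction remains. \emph{For every $(P,Q)\in\mathbb Z^2$ there is a nonempty open set of parameters on which the chain is gapped and $(\nu_0,\nu_\pi)=(P,Q)$.} The proof, in Appendix~\ref{AppC}, uses a strong drive to imprint a prescribed periodic pattern on the signs $s_m$. Nearest-neighbor coupling and one harmonic thus exhaust the $\mathbb Z\times\mathbb Z$ classification.

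\subsection{Signatures of criticality in cycle-averaged observables}

Consider the Floquet state that occupies the branch $-E_k$ for every $k$. Its quasienergy per site and its cycle-averaged magnetization are
\begin{equation}
\mathcal E=-\int_0^\pi\frac{dk}{2\pi}E_k,\qquad\bar M_x=-\frac{\partial\mathcal E}{\partial g_0},
\end{equation}
the latter by the Hellmann-Feynman theorem. Away from the surfaces \eqref{typeI} and \eqref{typeII}, $U_k$ has simple eigenvalues for all $k$, so both quantities are analytic.

Now take a point that lies on exactly one of these surfaces. In the case \eqref{typeI}, assume also that $\JJ_m(a)\ne0$. Cross the surface transversally along an analytic path with parameter $\delta$. Let $q=k-k_c$ be the distance from a gapless momentum. The gap that closes is $\Delta_k=(2/T)\arcsin|C_m|$. We claim that the map $(q,\delta)\mapsto C_m$ has a nonzero Jacobian at the origin.

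On a plane \eqref{typeI}, the normal form gives, to first order,
\begin{equation}
C_m\simeq-\frac\pi2\left[(\epsilon-m)+i\,d\,\JJ_m(a)\right].
\end{equation}
To this order $\epsilon-m\propto\delta$ and $d\propto q$, which proves the claim. It also shows that the RWA value $2J|\JJ_m(a)|$ of the critical velocity is exact at any coupling.

On a surface \eqref{typeII} we have $\partial_k\epsilon_k\neq0$, so $(\epsilon,\delta)$ are local coordinates. The real part of $C_m$ vanishes on $\epsilon=m$, with nonzero $\epsilon$ derivative. Along $\epsilon=m$, the imaginary part has nonzero $\delta$ derivative, by Eq.~\eqref{Cres} and property (a). The claim follows again.

In both cases $\Delta_k^2$ is analytic and equals a positive definite quadratic form $\mathcal Q(q,\delta)$ plus higher-order terms. The dispersion at the transition is therefore linear, and the gap opens in proportion to $|\delta|$. Moreover,
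\[
\partial_\delta^2\Delta_k=(\det\mathcal Q)\,q^2\,\mathcal Q^{-3/2}+O(1),
\]
and integration over $q$ yields
\begin{equation}
\partial_\delta^2\mathcal E=c\ln|\delta|+O(1),\qquad c\ne0 .
\end{equation}
In particular, $\partial\bar M_x/\partial g_0$ diverges logarithmically when the surface is crossed transversally by varying $g_0$.

A plane \eqref{typeI} has one gapless momentum and changes an invariant by one. A surface \eqref{typeII} has two gapless momenta and changes an invariant by two. The surfaces end on the planes at $a=z_{|m|,j}$. There $\re C_m$ is of exact order $q^2$ and $\im C_m=O(q^2)$. These multicritical lines thus have quadratic dispersion, and they lie exactly at the Bessel zeros for every $J/\Omega$.

\section{Conclusions}\label{S4}

We have found the critical set of the harmonically driven Ising chain, Eqs.~\eqref{typeI} and \eqref{typeII}, and the invariants of all its gapped phases, Eq.~\eqref{main}, for all parameters. The diagram of Ref.~\cite{Bastidas} is the weak-coupling limit, with the error bound \eqref{bound1}. Its Ising-like lines, their velocities and its multicritical points hold unchanged at any coupling. Its anisotropic lines bend toward smaller amplitude and eventually disappear. Overlapping resonances produce every pair $(\nu_0,\nu_\pi)$.

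The normal form concerns only Eq.~\eqref{BdG}. The critical set and Eq.~\eqref{main} therefore also hold for $XY$ and Kitaev chains with $d_k=\gamma_0r\sin k$ and $\gamma_0>0$, after replacing $D_m$ by $\gamma_0D_m$. Our arguments rely on translation invariance and on the free-fermion structure. They do not address disorder or integrability-breaking interactions.

\appendix

\section{Derivation of the normal form}\label{AppA}

We construct solutions of Eq.~\eqref{BdG} that decay in imaginary time, as Laplace transforms of a solution of Eq.~\eqref{radial}. Computing Stokes multipliers from the connection coefficients of a Laplace-transformed equation is a classical method \cite{BJL}. We use Watson's lemma for ray and loop integrals \cite{Olver}.

\emph{Connection formula.} With $x=\rho^2$ and $f=\rho^\epsilon G(x)$, Eq.~\eqref{radial} reads
\begin{equation}\label{Geq}
4xG''+4(1+\epsilon)G'+\left[a^2+\frac{d^2}{1-x}\right]G=0 .
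\end{equation}
Let $G_\epsilon=(a/2)^\epsilon\sum_nc_nx^n$. For $\epsilon\notin\mathbb Z$, a second solution is $x^{-\epsilon}G_{-\epsilon}$. The exponents at $x=1$ are $0$ and $1$. There is thus a solution $\gamma(y)=y+O(y^2)$ that is analytic in $y=1-x$ on $\mathbb C\setminus[1,\infty)$ and analytic in the parameters. It satisfies
\begin{equation}\label{gamma}
(1-y)\gamma''-(1+\epsilon)\gamma'+\frac{a^2}{4}\gamma+\frac{d^2}{4y}\gamma=0 .
\end{equation}
The first-order system for $(\gamma,y^{1/2}\gamma')$ has coefficients $O(|y|^{-1/2})$ at infinity. By Gronwall's inequality, $\gamma$ and its derivatives are $O(e^{c\sqrt{|y|}})$ there, locally uniformly in the parameters.

For any two solutions of Eq.~\eqref{Geq}, $x^{1+\epsilon}$ times their Wronskian is constant. For $(G_\epsilon,\gamma)$ the constant is $-F_\epsilon$. This follows from $x\to1$, where $G_\epsilon'$ is at most logarithmic. For $(G_\epsilon,x^{-\epsilon}G_{-\epsilon})$, the limit $x\to0$ gives $-\sin(\pi\epsilon)/\pi$. Hence, for $\epsilon\notin\mathbb Z$,
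\begin{equation}\label{conn}
\gamma=\mathrm{const}\cdot G_\epsilon+\frac{\pi F_\epsilon}{\sin\pi\epsilon}\,x^{-\epsilon}G_{-\epsilon}.
\end{equation}

\emph{Decaying solutions.} Put $\Phi=\epsilon\theta+a\sin\theta$ and $\zeta=(a/2)e^{-i\theta}$. For $\psi=e^{i\Phi/2}(u,v)^{\mathsf T}$, Eq.~\eqref{BdG} becomes
\begin{equation}\label{uv}
\zeta\partial_\zeta u=\Big(\epsilon+\zeta+\frac{a^2}{4\zeta}\Big)u+\frac d2v,\qquad\zeta\partial_\zeta v=\frac d2u .
\end{equation}
For $\re\zeta>0$, define $L=\int_{-\infty}^0e^{\zeta y}\gamma\,dy$ and
\begin{equation}\label{Laplace}
u=\frac d2\,\zeta L,\qquad v=1+\frac{d^2}{4}\int_{-\infty}^0e^{\zeta y}\,\frac{\gamma}{y}\,dy .
\end{equation}
The second equation in \eqref{uv} is immediate. The transforms of $\gamma'$, $\gamma''$ and $y\gamma''$ are $-\zeta L$, $1+\zeta^2L$ and $\partial_\zeta(\zeta^2L)$. Equation~\eqref{gamma} therefore gives
\[
v=\zeta\partial_\zeta(\zeta L)-(\epsilon\zeta+\zeta^2+a^2/4)L,
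\]
which yields the first equation in \eqref{uv}.

Call this solution $w_1(\theta;\epsilon)$. Like every solution of Eq.~\eqref{BdG}, it is entire in $\theta$. We may rotate the integration ray to $y\in-e^{i\omega}\mathbb R_+$, with $|\omega|<\pi$ and $|\omega-\re\theta|<\pi/2$. Watson's lemma then shows that $(u,v)\to(0,1)$ as $\im\theta\to+\infty$, for fixed $|\re\theta|<3\pi/2$.

The symmetry $h(\theta;-\epsilon)=\tau_xh(\theta+\pi;\epsilon)\tau_x$ provides a second solution, $w_2(\theta;\epsilon)=\tau_xw_1(\theta-\pi;-\epsilon)$. Let $e_1,e_2$ be the standard basis. For $0\le\re\theta\le\pi$ and $\im\theta\to+\infty$,
\begin{equation}\label{asym}
\begin{split}
w_1&=e^{i\Phi/2}\,[e_2+o(1)],\\
w_2&=e^{i\pi\epsilon/2}e^{-i\Phi/2}\,[e_1+o(1)].
\end{split}
\end{equation}
Since $h$ is traceless, $\det(w_2,w_1)=e^{i\pi\epsilon/2}$ for all $\theta$.

By Eq.~\eqref{Laplace}, the vectors $w_1(0)$ and $w_2(\pi)$ are \emph{real} and analytic in $(\epsilon,d,a)$. They never vanish, and the parameter space is simply connected. We can therefore write
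\[
w_1(0)=n_0R(\chi_0)e_2,\qquad w_2(\pi)=n_\pi R(\chi_\pi)e_1,
\]
with globally defined analytic functions $n_0,n_\pi>0$ and $\chi_0,\chi_\pi$. Evaluating the determinant at $\theta=\pi$ gives $n_0n_\pi\tilde\alpha^*=e^{i\pi\epsilon/2}$. This is Eq.~\eqref{NF1}, with $p=1/(n_0n_\pi)$. At $d=0$ the two vectors are $e_2$ and $e_1$, and $V$ is diagonal.

\emph{Stokes multiplier.} Let $\epsilon\notin\mathbb Z$, $\theta=\pi+i\xi$ and $\sigma=-\zeta=(a/2)e^\xi$. The ray for $u(\theta)$ passes below the cut $[1,\infty)$, and the ray for $u(\theta-2\pi)$ passes above it. Thus
\[
u(\theta)-u(\theta-2\pi)=\frac{d\,\sigma}{2}\int_{\mathcal L}e^{-\sigma y}\gamma(y)\,dy,
\]
where $\mathcal L$ arrives from $+\infty$ above the cut, encircles $y=1$, and returns below. Only the second term of Eq.~\eqref{conn} contributes. Hankel's integral gives
\[
\int_{\mathcal L}e^{-\sigma y}(1-y)^{-\epsilon}dy=-\frac{2\pi i}{\Gamma(\epsilon)}\,\sigma^{\epsilon-1}e^{-\sigma}.
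\]
Using $G_{-\epsilon}(0)=(a/2)^{-\epsilon}/\Gamma(1-\epsilon)$ and Watson's lemma, we find, as $\xi\to\infty$,
\[
u(\theta)-u(\theta-2\pi)=e^{\epsilon\xi-\sigma}\left[-i\pi dF_\epsilon+o(1)\right].
\]
In the same way, the jump of $v$ is $O(e^{\epsilon\xi-\sigma}/\sigma)$. On this line, $e^{\epsilon\xi-\sigma}=e^{i\pi\epsilon}e^{-i\Phi}[1+o(1)]$. Therefore
\begin{multline*}
e^{-i\pi\epsilon/2}w_1(\theta)-e^{i\pi\epsilon/2}w_1(\theta-2\pi)\\
=e^{i\pi\epsilon/2}e^{-i\Phi/2}\left[-i\pi dF_\epsilon\,e_1+o(1)\right].
\end{multline*}
The left side solves Eq.~\eqref{BdG} and decays along the line. Since $w_2$ decays there while $w_1$ grows, it must equal $-i\pi dF_\epsilon w_2(\theta)$, by Eq.~\eqref{asym}.

We now set $\theta=\pi$ and use $w_1(\pi)=Vw_1(0)$ and $w_1(-\pi)=V^*w_1(0)$. With $\im$ taken entrywise, the result is
\begin{equation}\label{St1}
\im\big(e^{-i\pi\epsilon/2}V\big)\,w_1(0)=-\frac{\pi d}{2}F_\epsilon\,w_2(\pi).
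\end{equation}
By continuity this also holds at integer $\epsilon$. Replacing $\epsilon$ by $-\epsilon$ turns $V$ into $\tau_xV^{\mathsf T}\tau_x$, $w_1(0)$ into $\tau_xw_2(\pi)$, and $w_2(\pi)$ into $\tau_xw_1(0)$. Hence
\begin{equation}\label{St2}
\im\big(e^{i\pi\epsilon/2}V^{\mathsf T}\big)\,w_2(\pi)=-\frac{\pi d}{2}F_{-\epsilon}\,w_1(0).
\end{equation}
In the rotated bases, the first component of Eq.~\eqref{St1} and the second component of Eq.~\eqref{St2} are the two cases of Eq.~\eqref{NF2}, with $\kappa=n_\pi/n_0$.

\section{The eigenvalue problem on the disk}\label{AppB}

Fix $m\ge0$ and put $W=(1-\rho^2)^{-1}\ge1$. Operator inequalities refer to quadratic forms on $H^1_0$ of the disk, at angular momentum $m$.

\emph{Discreteness.} The positive function $\phi=W^{-1/2}$ satisfies $-\nabla^2\phi=(2-\rho^2)W^2\phi$. This implies the Hardy inequality $-\nabla^2\ge W^2$. Hence, for every $b>0$,
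\begin{equation}\label{Hardy}
W\le\frac b2+\frac{W^2}{2b}\le\frac b2+\frac{1}{2b}(-\nabla^2).
\end{equation}
Together with Rellich's theorem, this shows that $H^1_0$ embeds compactly in $L^2$ with weight $W$. Problem \eqref{disk} is thus self-adjoint and bounded below, with discrete spectrum.

An eigenfunction is regular at the origin, so its radial part is a multiple of $f_m$, and the boundary condition gives $F_m=0$. Conversely, if $F_m=0$, then $f_m$ is a multiple of $\rho^m\gamma(1-\rho^2)$ and is an eigenfunction. At $a=0$ we omit the factor $(a/2)^m$ from $f_m$.

\emph{Properties (a) and (b).} Write $f=f_m$ and $\lambda=d^2$. Differentiating Eq.~\eqref{radial} with respect to $\lambda$ gives
\[
\left[\rho\,(f'\partial_\lambda f-f\,\partial_\lambda f')\right]'=\rho\,Wf^2 .
\]
The same identity holds for $\partial_{a^2}$, with $W$ replaced by $1$. Since $c_n=O(n^{-2})$ locally uniformly, the parameter derivatives of $f'$ are at most logarithmic at $\rho=1$. At a zero of $F_m$, integration therefore yields
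\begin{align*}
f'(1)\,\partial_\lambda F_m&=\int_0^1Wf^2\rho\,d\rho>0,\\
f'(1)\,\partial_{a^2}F_m&=\int_0^1f^2\rho\,d\rho>0 .
\end{align*}
So the zeros are simple, analytic in $a$, and strictly decreasing. For $\lambda\le-a^2$, all $c_n$ in Eq.~\eqref{rec} are nonnegative and $F_m>0$. This proves Eq.~\eqref{sign}.

The zeros of Eq.~\eqref{Gauss} are at $\Lambda=m+2j$ with $j\ge1$, which gives $\lambda_{m,j}(0)=4j(j+m)$.

The negative index of the form $-\nabla^2-a^2-d^2W$ can be counted in two ways. It is the number of $\lambda_{m,j}(a)$ below $d^2$. It is also the number of eigenvalues of $-\nabla^2-d^2W$ below $a^2$. For $d=0$ the latter eigenvalues are $z_{m,j}^2$, so $\lambda_{m,j}(z_{m,j})=0$. For $d^2<4j(j+m)$, it follows that $a_{m,j}(d)^2$ is the $j$th eigenvalue of $-\nabla^2-d^2W$.

\emph{Bounds.} Put $z=z_{m,j}$. We apply the min-max principle with $W\ge1$, and with Eq.~\eqref{Hardy} at $b=z$. The result is
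\[
z^2-zd^2\le a_{m,j}(d)^2\le z^2-d^2 .
\]
The derivation of the lower bound needs $d^2\le2z$, but for larger $d^2$ that bound is trivial. Dividing $z^2-a_{m,j}^2$ by $z+a_{m,j}\in[z,2z]$ gives Eq.~\eqref{bound1}.

Since $\lambda_{m,1}(0)=4(m+1)$, we have $-\nabla^2\ge4(m+1)W$. Therefore
\[
-\nabla^2-d^2W\ge\left[1-\frac{d^2}{4(m+1)}\right](-\nabla^2),
\]
which is the lower bound in Eq.~\eqref{bound2}. For the upper bound we use the trial function with radial part $f=\rho^m(1-\rho^2)$. It satisfies $-\nabla^2f=4(m+1)Wf$ and
\[
\int_0^1Wf^2\rho\,d\rho=\frac{m+3}{2}\int_0^1f^2\rho\,d\rho .
\]
Its Rayleigh quotient is $(m+3)[4(m+1)-d^2]/2$, as required.

\section{Construction of a phase with prescribed invariants}\label{AppC}

The pair $(0,0)$ occurs whenever no integer is resonant, so let $(P,Q)\ne(0,0)$.

\emph{The sign pattern.} Put $\ell=|P+Q|$ and $K=\lfloor|P-Q|/2\rfloor$. Choose an odd integer $n\ge\max(\ell,3)$, and for an integer $m_*$ define
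\[
t_m=\sgn\cos\frac{\pi(m-m_*)}{n}.
\]
This sequence consists of alternating runs of $n$ equal signs. Let $\eta=1$ if the positive runs start at even $m$, and $\eta=-1$ otherwise. We fix the parity of $m_*$ so that $\eta(P-Q)\ge0$.

Take a window of $N=\ell+2nK$ consecutive integers, at a fixed distance from $m_*$. Let it begin at the start of a run with the sign of $P+Q$, or of any run if $\ell=0$. Consider the sums of $t_m$ over the even and over the odd members of the window.

The first $\ell$ terms contribute a pair with sum $P+Q$ and difference $\eta\,(\ell\bmod2)$. Because $n$ is odd, each of the following $K$ full periods contributes $\eta\,(1,-1)$. Since $P-Q\equiv\ell\pmod2$, the total is $(P,Q)$.

We choose $r=N/2$ and let $\mu$ be the midpoint of the window. The resonant integers are then exactly those of the window, and Eq.~\eqref{typeI} holds for no $m$. It remains to arrange that $s_m=t_m$. We let $m_*\to\infty$ at fixed parity, with $n$ and $r$ fixed.

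\emph{The Bessel signs.} Debye's formula \cite{Olver} states that
\[
\JJ_m(a)=\sqrt{2/\pi}\,(a^2-m^2)^{-1/4}\left[\cos\Theta+O(1/a)\right],
\]
uniformly for $m/a$ in a compact subset of $(0,1)$, where
\[
\Theta(m,a)=\sqrt{a^2-m^2}-m\arccos(m/a)-\pi/4 .
\]
For $a=m_*/\cos(\pi/n)+O(1)$ and $m=m_*+O(1)$, we have $\partial_a\Theta\to\sin(\pi/n)>0$ and $\partial_m\Theta\to-\pi/n$. We can therefore choose such an $a$ with $\Theta(m_*,a)\in2\pi\mathbb Z$. Throughout the window we then have
\begin{equation}\label{Debye}
t_m\JJ_m(a)\ge c\,a^{-1/2}
\end{equation}
for large $m_*$, with a constant $c>0$.

\emph{The dressed signs.} Let $\epsilon=m$ lie in the window, and let $0<d\le r$. Write the solution of Eq.~\eqref{BdG} that starts from $e_1$ as $(e^{-i\Phi/2}b_1,e^{i\Phi/2}b_2)^{\mathsf T}$. Then $|b_1|,|b_2|\le1$ and
\[
ib_1'=\frac d2e^{i\Phi}b_2,\qquad ib_2'=\frac d2e^{-i\Phi}b_1 .
\]
On $[0,\pi]$, the phase $\Phi/a$ has a monotone derivative and a single stationary point, which is uniformly nondegenerate. By van der Corput's lemma \cite{Stein}, $I(\theta)=\int_0^\theta e^{-i\Phi}d\theta'=O(a^{-1/2})$ uniformly on this interval. Integration by parts gives
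\[
b_2(\theta)=-\frac{id}{2}\Big[I(\theta)b_1(\theta)-\int_0^\theta I\,b_1'\,d\theta'\Big].
\]
Hence $b_2=O(a^{-1/2})$, so $b_1'$ and $b_1-1$ are also $O(a^{-1/2})$. Substituting these bounds back gives $b_2(\pi)=-(id/2)[I(\pi)+O(1/a)]$. Since $\beta=i^mb_2(\pi)$ and $\re I(\pi)=(-1)^m\pi\JJ_m(a)$, we obtain
\[
\im(i^m\beta)=-\frac{\pi d}{2}\left[\JJ_m(a)+O(1/a)\right],
\]
uniformly for $0<d\le r$.

By Eq.~\eqref{Debye}, this quantity is nonzero for large $m_*$. Up to a sign it is $\im B$ for even $m$ and $\im A$ for odd $m$, so $C_m\ne0$. Equation~\eqref{Cres} then shows that $F_m(a,d)$ has no zero for $0<d\le r$. It therefore keeps the sign of $F_m(a,0)=\JJ_m(a)$, and $s_m=t_m$. The chain is gapped, and Eq.~\eqref{main} gives $(\nu_0,\nu_\pi)=(P,Q)$. Both properties persist in a neighborhood of these parameters.

\end{document}
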